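\documentclass[11pt]{scrartcl}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\DeclareMathOperator{\pos}{pos}
\DeclareMathOperator{\ord}{ord}
\newcommand{\eps}{\varepsilon}
\newcommand{\F}{\mathbb F_2}
\newcommand{\Sefe}{\textup{\textsc{Sefe}}}

\title{\Large Simultaneous Embedding:\\ One Linear Equation at a Time}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
  The problem \Sefe{} asks whether two graphs have planar drawings
  that agree on their common subgraph.  Bläsius, Karrer, and Rutter
  solved it in $O(n^3)$ time for connected graphs with common P-node
  degree~3 whose simultaneous cutvertices have common degree at
  most~3.

  We give a short proof of this theorem, including the sunflower case.
  The algorithm keeps a linear system over $\F$ in $O(n)$ variables and
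  tries to turn an arbitrary solution into a simultaneous embedding.
  Each failure yields a new necessary equation, so $O(n)$ attempts
  suffice.  For two graphs, we also show how to drop the condition on
  cutvertices.
\end{abstract}

\section{Introduction}
\label{sec:intro}

Let $G_1$ and $G_2$ be planar graphs with \emph{common graph}
$G=G_1\cap G_2$ and \emph{union graph} $G^\cup=G_1\cup G_2$.  The
problem \Sefe{} (Simultaneous Embedding with Fixed Edges) asks for
planar drawings of $G_1$ and $G_2$ in which $G$ is drawn identically.
In the \emph{sunflower case} there are $k$ graphs, any two of which
intersect in $G$.  This case is NP-complete already for
$k=3$~\cite{Schaefer}.  For background we refer to the
survey~\cite{Survey}.

By a theorem of Jünger and Schulz~\cite{JS}, one has to make the
embeddings agree on two things: the order of the common edges around
each vertex, and the positions of the components of $G$ relative to
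each other.  Many algorithms deal with only one of them.  Relative
positions play no role if $G$ is biconnected~\cite{ADFPR,HJL} or merely
connected~\cite{BRpq,FT,BFR}, and edge orderings play no role if every
component of $G$ has a fixed embedding~\cite{BR}.
Schaefer~\cite{Schaefer} treats both with a Hanani--Tutte system of
linear equations over $\F$, provided that the components of $G$ are
biconnected or subcubic.

Bläsius, Karrer, and Rutter~\cite{BKR} treat both in $O(n^3)$ time for
connected graphs with common P-node degree~3 and simultaneous
cutvertices of common degree at most~3 (see Section~\ref{sec:prelim}
for the definitions).  Their main obstacle is that relative positions
are not linear.  A subgraph may have exactly three faces to choose
from, and no linear system over $\F$ has three solutions.  They get
around this by preprocessing separating pairs and special bridges of
$G^\cup$, at the price of common-face constraints that need an
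algorithm of their own.  Edge orderings are then handled with
\textsc{Simultaneous PQ-Ordering}~\cite{BRpq}.

Very recently, Fink, Pfretzschner, and Rutter~\cite{FPR} gave an
$O(n^3)$-time algorithm for all instances with two graphs.  This is a
stronger result for $k=2$, but it is not a short route to the theorem
of~\cite{BKR}.  It passes through two intermediate problems to an
extension of \textsc{Synchronized Planarity}~\cite{BFR}, whose
operations must then maintain seven invariants.

\paragraph{Contribution \& Outline.}

We prove the theorem of~\cite{BKR} from the Jünger--Schulz
characterization and standard facts on blocks and SPQR-trees.  The new
observation is that the non-linearity does no harm.  The faces of a
connected plane graph, encoded by their sides with respect to a cycle
basis, are affinely independent.  Hence sets of faces have a common
member as soon as their affine hulls have a common point.  We use this
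in the following form: whenever subgraphs that must share a face cannot
do so, one explicit linear equation rules out the current embedding
choices (Lemma~\ref{lem:cut}).  We add such equations one at a time, as
in a cutting-plane method.  No preprocessing of separating pairs or
bridges, no common-face constraints, and no PQ-trees are needed.

Several ingredients come from~\cite{BKR}: the binary variables, the
gluing of blocks, union bridges, and the use of a cycle basis, including
the parity argument in Lemma~\ref{lem:faces}.  Reading relative
positions off SPQR-nodes goes back to~\cite{BR}.  We prove what we use
of these ideas.

Section~\ref{sec:main} contains the whole proof, for any number of
graphs.  Like the proof in~\cite{BKR}, it uses the bound on simultaneous
cutvertices within each block of $G^\cup$.  Read literally, the
statement in~\cite{BKR} is stronger, since it puts no bound on a
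cutvertex of $G^\cup$, which may become a simultaneous cutvertex in a
block.  Section~\ref{sec:cut} covers this reading too, by removing the
condition on cutvertices altogether for two graphs.

\section{Preliminaries}
\label{sec:prelim}

\paragraph{Simultaneous Embeddings.}

An instance consists of connected simple planar graphs $G_1,\dots,G_k$
of total size $n$ that pairwise intersect in $G$.  Vertices, edges, and
cycles of $G$ are \emph{common}, and the \emph{common degree} of a
vertex is its degree in $G$.  Graphs are embedded on the sphere, so an
embedding of a connected graph is given by its \emph{rotations}, the
clockwise orders of the edges at its vertices.  Embeddings of
$G_1,\dots,G_k$ have \emph{consistent edge orderings} if they induce the
same rotations on $G$.  They also have \emph{consistent relative
positions} if, for any two components $H\ne H'$ of $G$, they all place
$H'$ in the same face of $H$.  We call embeddings with both properties a
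\emph{solution}.  An instance is positive if and only if it has a
solution~\cite[Theorem~4]{JS}.  This is stated there for $k=2$; for
larger $k$ one extends the same drawing of $G$ to each $G_i$ in turn.

The blocks of $G^\cup$ can be solved separately, as drawings of two
instances that share a single vertex can be glued after moving this
vertex to their outer faces.  Blocks without common edges are trivially
positive.  The others form instances of total size $O(n)$.  Their graphs
are connected, since a path between two vertices of a block stays in the
block.  A \emph{simultaneous cutvertex} is a cutvertex of every $G_i$
that is not a cutvertex of $G^\cup$.

\paragraph{Orders \& Sides.}

For three edges at a vertex, let $\ord(a,b,c)\in\F$ be $0$ if they
appear clockwise in this order, and $1$ otherwise.  For a directed cycle
$C$ and a connected set $p$ disjoint from it (such as a face, a
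subgraph, or the interior of an edge), let $\pos_C(p)\in\F$ be $0$ if
$p$ lies to the left of $C$, and $1$ otherwise.  If $C$ enters a vertex
by $e$ and leaves it by $e'$, then every other edge $g$ at this vertex
satisfies
\begin{equation}
  \label{eq:side}
  \pos_C(g)=\ord(e,g,e').
\end{equation}

\paragraph{Blocks \& SPQR-trees.}

Two disjoint sets \emph{alternate} in a cyclic order if it has a
subsequence $e,a,e',a'$ with $e,e'$ in one set and $a,a'$ in the other.
Rotations of a connected graph are planar if and only if they are planar
on each block and no two blocks alternate at a vertex.

The SPQR-tree of a block has linear size and can be computed in linear
time~\cite{DT,GM}.  Its leaves are the edges of the block.  Each inner
node has a \emph{skeleton}, which is a cycle (S-node), a bundle of at
least three parallel edges between two \emph{poles} (P-node), or a
triconnected graph (R-node).  Each \emph{virtual edge} $\eps$ of a
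skeleton stands for a subgraph $\exp(\eps)$, and these subgraphs
partition the edges of the block.  In a P-node, $\exp(\eps)$ is a single
edge or remains connected when the poles are deleted.  No two P-nodes
have the same poles.  The embeddings of the block correspond to the
independent choices of one of two mirror images for each R-node and a
cyclic order of the virtual edges for each P-node.

Let $a,b,c$ be edges of one block at a vertex $v$.  Their \emph{deciding
node} is the median of the three leaves in the SPQR-tree.  In its
skeleton they belong to three different virtual edges at $v$.  Thus it
is a P- or an R-node, and $\ord(a,b,c)$ is the order of these virtual
edges around $v$.  The deciding node can be found in $O(n)$ time.

A virtual edge $\eps$ of a P-node is \emph{active} at a pole $v$ if
$\exp(\eps)$ contains a common edge incident to $v$.  An instance has
\emph{common P-node degree~3} if, in every P-node of every block of
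every $G_i$, at most three virtual edges are active at each pole.  If
exactly three are active at a pole, we call their set an \emph{active
triple}.

\section{Equations for Orderings and Positions}
\label{sec:main}

Throughout this section, the instance has common P-node degree~3 and
satisfies the following condition, which we use only in
Lemma~\ref{lem:order}.
\begin{itemize}
\item[(C)] No vertex of common degree at least~4 is a cutvertex of all
  the graphs $G_i$.
\end{itemize}

\subsection{Faces and Cycle Bases}

For each component $H$ of $G$, fix a spanning tree and direct the
fundamental cycle $C_e$ of each non-tree edge $e$.  Let $Y_H$ be the
$\F$-vector space with one coordinate per non-tree edge, and call
$\pos(p)=(\pos_{C_e}(p))_e\in Y_H$ the \emph{position} of $p$.  Note
that $Y_H$ does not depend on an embedding.  Given an embedding of $H$
and a face $f$, define the affine function
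$\lambda_f\colon Y_H\to\F$ by
\[
  \lambda_f(y)=1+\sum_e\bigl(y_e+\pos_{C_e}(f)\bigr),
\]
where $e$ runs over the non-tree edges on the boundary of $f$.  Clearly
$\lambda_f(\pos(f))=1$.

\begin{lemma}
  \label{lem:faces}
  We have $\lambda_f(\pos(f'))=0$ for all faces $f'\ne f$; in
  particular, a face is determined by its position.  Moreover,
  $\sum_f\lambda_f(y)=1$ for every $y\in Y_H$.
\end{lemma}
\begin{proof}
  A non-tree edge lies on a cycle and thus borders two different faces.
  The set $Z$ of edges that have $f$ on exactly one side has even degree
  at every vertex.  Hence it is the sum of the cycles $C_e$ that occur
  in $\lambda_f$.  A curve from $f$ to $f'$ crosses $Z$ an odd number of
  times, and it crosses $C_e$ with parity
  $\pos_{C_e}(f')+\pos_{C_e}(f)$.  This gives the first claim.  In
  $\sum_f\lambda_f(y)$ each $y_e$ occurs twice, so the sum is constant.
  Its value at the position of a face is~$1$.
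\end{proof}

\subsection{Consistent Edge Orderings}

We use one binary variable for the flip of each R-node, one for the
cyclic order of each active triple, and one for the order of the common
edges at each vertex of common degree~3.  These are $N=O(n)$ variables.
A \emph{literal} is a function of $x\in\F^N$ that depends on at most one
variable.  Every literal is affine.

For every $x\in\F^N$, the blocks have embeddings in which their
variables take the values given by $x$.  Indeed, a P-node has at most
two active triples.  If it has two, one of them contains a virtual edge
that the other does not, and this edge can be inserted last to produce
either order.  The order of three common edges at a vertex of a block is
a literal, because their deciding node is an R-node or places them in an
active triple.

Let $\rho$ specify a cyclic order $\rho_v$ of the common edges at each
vertex $v$.  A \emph{corner} of $\rho_v$ is the space between an edge
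and its successor.

\begin{lemma}
  \label{lem:glue}
  Suppose that the blocks of $G_i$ are embedded in agreement with
  $\rho$, and that no two of them alternate in any $\rho_v$.  Then they
  can be glued in $O(|G_i|^2)$ time to an embedding of $G_i$ that
  induces $\rho$.  Each block at $v$ without a common edge at $v$ can be
  put into a prescribed corner of $\rho_v$.
\end{lemma}
\begin{proof}
  We treat each vertex $v$ separately, starting with the blocks that
  occur in $\rho_v$.  As no two alternate, the common edges of one of
  them form an interval of $\rho_v$.  Glue the others by induction.
  Then cut the rotation of this block open before the first edge of the
  interval, and insert it in one piece at the place given by $\rho_v$.
  Finally insert each remaining block in one piece into its corner.
  None of these insertions creates an alternation.
\end{proof}

Embeddings of $G_1,\dots,G_k$ \emph{realize} $(x,\rho)$ if they all
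induce $\rho$ and the variables take the values $x$.  Every solution
realizes some pair.  A linear equation in the variables, not necessarily
homogeneous, is \emph{valid} if it holds in every solution.

\begin{lemma}
  \label{lem:order}
  \leavevmode
  \begin{enumerate}
  \item[(a)] Given $x$, one can find in $O(n^2)$ time either a valid
    equation that $x$ violates or a realization of some pair $(x,\rho)$.
  \item[(b)] Let $C$ be a common cycle and $a\notin C$ an edge in the
    same component of $G$.  One can find in $O(n)$ time a literal that
    equals $\pos_C(a)$ in all realizations of all pairs.
  \end{enumerate}
\end{lemma}
\begin{proof}
  The vector $x$ leaves only one candidate for $\rho_v$.  If $v$ has
  common degree at least~4, then by~(C) we can fix a block that contains
  all its common edges and read $\rho_v$ off this block.  If $v$ has
  common degree~3, it has its own variable.  Otherwise there is no
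  choice.  Thus the order of any three edges in $\rho_v$ is a literal.

  (a) If $\rho_v$ and a block disagree on three edges, equate the two
  literals.  If $e,e'$ and $a,a'$ belong to two blocks of the same $G_i$
  and alternate in $\rho_v$, take $\ord(e,a,e')=\ord(e,a',e')$.  These
  equations are valid, and $x$ violates them.  If neither case occurs,
  Lemma~\ref{lem:glue} gives a realization.  Both tests take quadratic
  time: the first needs only the triples through one fixed edge of each
  block at $v$, and the second needs one scan of $\rho_v$ for each pair
  $e,e'$ that is consecutive among the common edges of its block.

  (b) Walk in $G$ from the interior of $a$ until $C$ is first reached,
  say along the edge $a'$.  Then $\pos_C(a)=\pos_C(a')$, which is a
  literal by~\eqref{eq:side}.
\end{proof}

\subsection{Consistent Relative Positions}

Let $H$ be a component of $G$.  A \emph{bridge} of $H$ is a component of
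$G_i-V(H)$ for some $i$, and a \emph{union bridge} is a component of
$G^\cup-V(H)$.  As $G_i$ is connected, every bridge is joined to $H$ by
an edge.  Hence all components together have $O(n)$ bridges.

\begin{lemma}
  \label{lem:union}
  Embeddings with consistent edge orderings form a solution if and only
  if, for every component $H$ and every union bridge $U$ of $H$, all
  bridges in $U$ lie in the same face of $H$.
\end{lemma}
\begin{proof}
  Any two bridges in $U$ are linked by a sequence of bridges in which
  neighbors share a vertex.  Such a vertex is common, so in a solution
  neighbors lie in the same face.  Conversely, a component $H'\ne H$ is
  contained in one bridge from each $G_i$, and these belong to the same
  union bridge.
\end{proof}

For a realizable pair $(x,\rho)$ and a bridge $B$ of $H$, let
$F_B(x,\rho)$ be the set of faces of $H$ that contain $B$ in some
realization of $(x,\rho)$.  The positions of these faces need not form
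an affine space.  However, their affine hull depends on $x$ only through
a translation.

\begin{lemma}
  \label{lem:bridges}
  \leavevmode
  \begin{enumerate}
  \item[(a)] For every bridge $B$ of $H$ there are a linear subspace
    $W_B\subseteq Y_H$ and a map $p_B\colon\F^N\to Y_H$ whose
    coordinates are literals such that, for every realizable $(x,\rho)$,
    the positions of the faces in $F_B(x,\rho)$ have affine hull
    $p_B(x)+W_B$.  All maps $p_B$ can be computed in $O(n^3)$ time.
  \item[(b)] If a face in $F_B(x,\rho)$ is chosen for every bridge $B$
    of every component, then one realization of $(x,\rho)$ attains all
    these choices.  Given any realization, all sets $F_B(x,\rho)$ can be
    computed in $O(n^2)$ time.
  \end{enumerate}
\end{lemma}
\begin{proof}
  We may assume that $H$ has a cycle, as otherwise it has only one face.
  For a set $X$ of edges, let $\chi(X)=(|X\cap C_e|\bmod 2)_e\in Y_H$.
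  Let $B$ be a bridge in $G_i$, let $g$ be an edge of $G_i$ from $B$ to
  a vertex $v$ of $H$, and let $D$ be the block of $G_i$ containing $g$.

  First suppose that $v$ is the only neighbor of $B$ in $H$; we call $B$
  \emph{pendant}.  Then $D$ lies in $B+v$ and has no common edge at $v$.
  By Lemma~\ref{lem:glue} it can be put into any corner of $\rho_v$, so
  $F_B(x,\rho)$ consists of all faces incident to $v$.  Passing from one
  corner to the next across an edge $a$ adds $\chi(\{a\})$ to the
  position.  Let $W_B$ be the span of these vectors.  Let $p_B(x)$ be
  the position of the corner that follows a fixed common edge $a$
  clockwise.  Its coordinate for a cycle $C$ is constant if $a\in C$.
  Otherwise it is $\pos_C(a)$, a literal by Lemma~\ref{lem:order}(b).

  Now suppose that $B$ has a second neighbor in $H$.  Then some cycle in
  $D$ contains both $g$ and a common edge $a$ at $v$.  Consider a
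  fundamental cycle $C$ of $H$.  If $C$ avoids $v$, or passes through
  $v$ in a block other than $D$, then $\pos_C(B)=\pos_C(a)$ is a
  literal.  Otherwise $\pos_C(B)=\ord(e,g,e')$ for the edges $e,e'$ of
  $C$ at $v$.  Let $\mu$ be the deciding node of this triple.  If $\mu$
  is an R-node, we again have a literal.  If $\mu$ is a P-node with
  poles $u$ and $v$, then $C$ passes through both poles, so the virtual
  edges containing $e$ and $e'$ are active at both.  If the virtual edge
  $\eps$ containing $g$ is active at some pole, the three form an active
  triple, and we have a literal once more.

  The only exception is thus that $\eps$ is active at neither pole.  If
  this occurs for no $C$, we call $B$ \emph{fixed}, let $p_B$ consist of
  the literals just found, and set $W_B=\{0\}$.

  If it occurs for some $C$, we call $B$ \emph{parallel}.  In this case,
  the component of $G_i-\{u,v\}$ that contains $\exp(\eps)-\{u,v\}$ is
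  joined to $u,v\in V(H)$ by no common edge.  It therefore avoids $H$
  and equals $B$.  So $B$ and the pair $(\mu,\eps)$ determine each
  other, and all exceptional coordinates are decided by $\mu$.  Let
  $\eps_1,\dots,\eps_r$ with $r\le3$ be the virtual edges of $\mu$ that
  are active at $v$, and let $X_j$ be the set of common edges at $v$ in
  $\exp(\eps_j)$.  Given $x$, the exceptional coordinates depend only on
  which of the $r$ \emph{gaps} between these virtual edges contains
  $\eps$.  Moving $\eps$ changes no variable, so every gap is possible
  by Lemma~\ref{lem:glue}.  Moving $\eps$ past $\eps_j$ changes the side
  of $B$ exactly for the cycles with one edge in $X_j$, that is, it adds
  $\chi(X_j)$.  Let $W_B$ be the span of these vectors.  Let $p_B(x)$ be
  the position of $B$ for the gap that follows $\eps_1$ clockwise at
  $v$.  Its exceptional coordinates depend only on the cyclic order of
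  $\eps_1,\dots,\eps_r$, and hence are literals.

  There are $O(n^2)$ coordinates in total, and each is found in $O(n)$
  time.  This proves~(a).

  For~(b), we have seen that the position of a bridge, and hence its
  face, depends only on $(x,\rho)$ and on its own corner or gap, if it
  has one.  The gaps can be chosen independently, since active virtual
  edges are never moved.  Lemma~\ref{lem:glue} then lets us choose all
  corners.  Finally, each $F_B(x,\rho)$ can be read off a realization in
  $O(n)$ time.  This is clear for fixed and pendant bridges.  A parallel
  bridge can be drawn alongside $\exp(\eps_j)$, so its faces are those
  that directly follow the last edge of some $\exp(\eps_j)$ at $v$.
\end{proof}

\subsection{Combining Orderings and Positions}

By Lemmas~\ref{lem:union} and~\ref{lem:bridges}(b), a realizable pair
$(x,\rho)$ is realized by a solution if and only if, for every union
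bridge $U$, the sets $F_B(x,\rho)$ with $B\subseteq U$ have a face in
common.  The next lemma turns a failure of this test into an equation.

\begin{lemma}
  \label{lem:cut}
  Let $(x,\rho)$ be realizable, let $H$ be embedded according to $\rho$,
  and let $U$ be a union bridge of $H$.  Suppose that for every face $f$
  of $H$ there is a bridge $B_f\subseteq U$ with
  $f\notin F_{B_f}(x,\rho)$.  Then
  \begin{equation}
    \label{eq:cut}
    \sum_f\lambda_f\bigl(p_{B_f}(z)\bigr)=1
  \end{equation}
  is a valid equation in $z\in\F^N$, and $z=x$ violates it.
\end{lemma}
\begin{proof}
  By Lemma~\ref{lem:faces}, the function $\lambda_f$ vanishes on the
  positions of the faces in $F_{B_f}(x,\rho)$.  Being affine, it
  vanishes on their affine hull $p_{B_f}(x)+W_{B_f}$.  This has two
  consequences.  First, $x$ violates~\eqref{eq:cut}.  Second,
  $\lambda_f$ is constant on every coset of $W_{B_f}$.

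  Now consider a solution, realizing $(x^*,\rho^*)$.  By
  Lemma~\ref{lem:union}, all bridges in $U$ have the same position $y$
  in it.  By Lemma~\ref{lem:bridges}(a), we have
  $y\in p_{B_f}(x^*)+W_{B_f}$ for every $f$.  Therefore
  \[
    \sum_f\lambda_f\bigl(p_{B_f}(x^*)\bigr)=\sum_f\lambda_f(y)=1.
  \]
  The last equality holds for every $y\in Y_H$ by
  Lemma~\ref{lem:faces}, so it does not matter that $\rho^*$ may embed
  $H$ differently from $\rho$.
\end{proof}

The algorithm starts with the empty system of equations and repeats the
following steps.
\begin{enumerate}
\item If the system is inconsistent, reject.  Otherwise let $x$ satisfy
  it.
\item Apply Lemma~\ref{lem:order}(a).  If this yields an equation, add
  it and return to Step~1.
\item Otherwise we have a realization of $(x,\rho)$.  If for some union
  bridge $U$ the sets $F_B(x,\rho)$ with $B\subseteq U$ have no face in
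  common, add~\eqref{eq:cut} and return to Step~1.  Otherwise accept.
\end{enumerate}

\begin{theorem}
  \label{thm:main}
  \Sefe{} can be solved in $O(n^3)$ time, also in the sunflower case,
  for connected graphs with common P-node degree~3 if, in each block of
  $G^\cup$, the simultaneous cutvertices have common degree at most~3.
\end{theorem}
\begin{proof}
  Each block of $G^\cup$ satisfies~(C), and we run the algorithm on each
  of them.  Rejection is correct because all equations are valid.
  Acceptance is correct by Lemmas~\ref{lem:union}
  and~\ref{lem:bridges}(b).

  Every new equation is violated by a vector that satisfies all earlier
  ones.  It thus lowers the dimension of the space of such vectors or
  makes it empty, so at most $N+1=O(n)$ equations are added.  The
  bridges, the union bridges, and the maps $p_B$ are computed once, in
  $O(n^3)$ time.  Step~1 takes $O(n^2)$ time if the system is kept in
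  echelon form, and so does Step~2.  In Step~3 we compute and intersect
  $O(n)$ sets of size $O(n)$.  Equation~\eqref{eq:cut} has two literals
  per non-tree edge $e$, and its constants record on which side of $e$
  an incident face lies.  Hence each round takes $O(n^2)$ time.
\end{proof}

\section{Allowing Arbitrary Cutvertices}
\label{sec:cut}

We now let $k=2$ and drop condition~(C).  For a vertex $v$ with common
edges, let $K_v$ be the following bipartite multigraph.  Its nodes are
the blocks of $G_1$ and the blocks of $G_2$ that have a common edge at
$v$.  Its edges are the common edges at $v$, each joining the two blocks
that contain it.  This graph and its relation to cyclic orders are known
from \textsc{Synchronized Planarity}~\cite{BFR}, which builds
on~\cite{FT}.  Making it connected is also a step in~\cite{FPR}.  We
first show that connectivity can replace~(C), and then how to achieve
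it.

\subsection{Edge Orderings at Cutvertices}

\begin{lemma}
  \label{lem:connected}
  If every $K_v$ is connected, then Lemma~\ref{lem:order} holds
  without~\textup{(C)}, with the variables for vertices of common
  degree~3 omitted.
\end{lemma}
\begin{proof}
  (a) The vector $x$ orders the common edges at $v$ within each block.
  Use these orders as rotations in $K_v$, reversed for the blocks of
  $G_2$.  The order of three edges at a node is then a literal.  If $x$
  comes from a solution, these rotations are planar.  To see this, place
  the edges as points on the equator in the order $\rho_v$, and draw the
  blocks of $G_1$ and of $G_2$ as stars in the two hemispheres.

  Suppose the rotations are not planar.  We use a classical obstruction
  (cf.~\cite{MT}).  After a spanning tree of $K_v$ is contracted, two
  loops alternate.  Their fundamental cycles $Z$ and $Z'$ meet in a
  path, possibly a single node, and the rest of $Z'$ leaves $Z$ on one
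  side and returns on the other.  With planar rotations the two sides
  are equal.  By~\eqref{eq:side}, this is a valid equation between two
  literals, and $x$ violates it.

  Suppose the rotations are planar.  As long as there are two
  $G_1$-nodes, connectivity gives a $G_2$-node with two consecutive
  edges that lead to different $G_1$-nodes.  Merge these two nodes
  through the face between the edges, which concatenates their
  rotations.  Let $\rho_v$ be the rotation of the last remaining
  $G_1$-node.  The blocks of $G_1$ agree with $\rho_v$ and do not
  alternate in it, because we only concatenated.  The same holds for the
  blocks of $G_2$, because the final graph is plane.  If this case
  applies at all vertices, Lemma~\ref{lem:glue} gives a realization.
  Both cases take time quadratic in the size of $K_v$.

  (b) As before, it suffices to express $\ord(e,a,e')$ as a literal,
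  where $e,a,e'$ are common edges at $v$ and $e,e'$ lie on a common
  cycle.  Then $e$ and $e'$ are parallel in $K_v$.  Take a shortest
  sequence $a=a_0,\dots,a_t$ of successively adjacent edges of $K_v$
  such that $a_t$ shares a node with $e$.  For $j<t$, the edges $a_j$
  and $a_{j+1}$ share a block that does not contain $e$ and $e'$, so
  they cannot alternate with them.  Thus
  $\ord(e,a,e')=\ord(e,a_t,e')$.  This is a literal, since $e,a_t,e'$
  lie in one block.
\end{proof}

\subsection{Splitting Cutvertices}

\begin{lemma}
  \label{lem:split}
  An instance with two graphs and common P-node degree~3 can be turned
  in $O(n^2)$ time into an equivalent set of such instances, of total
  size $O(n)$, in which every $K_v$ is connected.
\end{lemma}
\begin{proof}
  Pass to the blocks of $G^\cup$, and suppose that some $K_v$ is
  disconnected.  Let $H$ be the component of $G$ containing $v$.  A
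  \emph{branch} is a component of $G_1-v$ or of $G_2-v$; branches
  correspond to blocks at $v$.  For a component $P$ of $K_v$, the
  branches of its nodes form a connected subgraph $R_P$ of $G^\cup-v$.
  Each component of $H-v$ lies in one branch of each graph, and the two
  corresponding nodes are adjacent in $K_v$.  Hence the sets
  $S_P=V(H)\cap V(R_P)$ partition $V(H)\setminus\{v\}$.

  In the connected graph $G^\cup-v$, identify each of these sets to one
  vertex, take a minimal tree containing these vertices, and let $S_P$
  be a leaf.  For $P'\ne P$, the connected graph $R_{P'}$ avoids $S_P$.
  So all these $R_{P'}$ lie in a single component $Q$ of
  $G^\cup-v-S_P$.  Call a branch \emph{far} if it is contained in $Q$,
  and \emph{near} otherwise.  Let $G_i'$ and $G_i''$ be the subgraphs of
  $G_i$ induced by $v$ together with its far and its near branches,
  respectively.  For both $i$, the graph $G_i'$ contains $H'=H-S_P$, and
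  $G_i''$ contains $H''=H[S_P\cup\{v\}]$.  We form a new instance by
  giving $G_i'$ and $G_i''$ separate common copies $v'$ and $v''$ of
  $v$, and joining these by a path $v'w_iv''$, where the new vertex
  $w_i$ belongs only to $G_i$.

  We claim that in a solution of either instance, all near branches lie
  in one face $f'$ of $H'$, and all far branches lie in one face $f''$
  of $H''$.  In the new instance this holds because $G_i''$ is
  connected, contains $H''$, and avoids $H'$, and symmetrically for
  $G_i'$.  In the old instance, the far branches lie in the connected
  graph $Q$, which avoids $H''$, so the argument of
  Lemma~\ref{lem:union} applies.  A near branch is either part of $R_P$
  or lies in a component of $G^\cup-v-S_P$ other than $Q$.  Such a
  component avoids $H'$ and has a neighbor in $S_P$.  So the near
  branches lie in one component of $G^\cup-V(H')$, and the same argument
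  applies.  In both instances, $f'$ and $f''$ are incident to the
  respective copy of $v$.

  Given a solution of one instance, keep the embeddings of $G_i'$ and
  $G_i''$, and choose one corner of $f'$ and one of $f''$ at $v$.  For
  both $i$, join $G_i'$ and $G_i''$ at these corners, either by
  identifying the copies of $v$ or by the path through $w_i$, so as to
  obtain the other instance.  The edge orderings are consistent.
  Moreover, no common vertex other than $v$ and its copies changes its
  side with respect to a common cycle $C$.  Indeed, let $C\subseteq
  G_i'$ by symmetry.  Nothing changes within $G_i'$.  Both before and
  after, the near branches are on the side of $f'$ if $C$ contains $v$,
  and on the side of $v$ otherwise.  As $H'$ and $H''$ have further
  vertices, the relative positions are consistent by
  Lemma~\ref{lem:faces}.  Thus the two instances are equivalent.

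  The split preserves the blocks of each $G_i$, apart from adding two
  single edges, and so it preserves the common P-node degree.  It
  distributes the components of $K_v$ among $K_{v'}$ and $K_{v''}$.
  Hence it lowers $\sum_v(c_v-1)$, where $c_v$ is the number of
  components of $K_v$.  Passing to the blocks of $G^\cup$ does not raise
  this sum.  We are therefore done after $O(n)$ repetitions, each of
  which takes $O(n)$ time and adds four edges.
\end{proof}

Apply Lemma~\ref{lem:split} and run the algorithm of
Section~\ref{sec:main} on each resulting instance, with
Lemma~\ref{lem:connected} in place of Lemma~\ref{lem:order}.  Since~(C)
was used nowhere else, this proves our second theorem.

\begin{theorem}
  \label{thm:two}
  For two connected graphs with common P-node degree~3 and arbitrary
  cutvertices, \Sefe{} can be solved in $O(n^3)$ time.
\end{theorem}

\section{Conclusion}

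We have obtained the theorem of Bläsius, Karrer, and Rutter without
describing the set of all simultaneous embeddings by equations.  It was
enough to find one valid equation for each failed attempt, and the
identity $\sum_f\lambda_f=1$ supplies it for relative positions.  The
bound on the common P-node degree serves to describe the edge orderings
inside the blocks by $O(n)$ independent bits.  Our proof does not reach
the general two-graph theorem of~\cite{FPR}, and it would be interesting
to know whether Lemma~\ref{lem:cut} can shorten the treatment of
relative positions there as well.

\end{document}
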